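\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\f}{\bm{f}}
\DeclareMathOperator{\trdeg}{trdeg}

\title{A counting proof of the lifting theorem for values of Mahler functions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\footnotesize \textbf{Abstract} : Let $f_{1}(z),\ldots,f_{n}(z)$ be convergent power series satisfying a linear Mahler system over a function field $\K$ of characteristic $p>0$. G. Fernandes proved that, if they generate a regular extension of $\Kb(z)$, then the homogeneous relations among their values at a regular algebraic point all lift to relations among the functions. We give a short and self-contained proof of this theorem. Its transcendence argument reduces to the fact that non-zero numbers with distinct absolute values are linearly independent over a finite field. The analogue of Ku. Nishioka's theorem, on which the original proof depends, is not assumed, and we recover it as a by-product.}

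\section{Introduction}

Let $q$ be a power of a prime number $p$. We endow $K=\Fq(T)$ with the absolute value $|x|=q^{\deg_{T}(x)}$, and write $C$ for the completion of an algebraic closure of $\Fq((1/T))$. Let $\K\subset C$ be a finite extension of $K$, let $\Kb$ be its algebraic closure in $C$, and let $\K\{z\}$ be the ring of power series over $\K$ with a positive radius of convergence. Given an integer $d\geq 2$, we consider a column vector $\f(z)$, with coordinates $f_{1}(z),\ldots,f_{n}(z)\in\K\{z\}$, which satisfies a $d$-Mahler system
\begin{equation}
\label{syst}
\f(z^{d})=A(z)\f(z),\qquad A(z)\in\mathrm{GL}_{n}(\K(z)).
\end{equation}
A number $\alpha$ is called regular for System \eqref{syst} when $A(z)$ and $A^{-1}(z)$ have no pole among $\alpha,\alpha^{d},\alpha^{d^{2}},\ldots$ In \cite{F18}, G. Fernandes transferred to this setting a theorem of Ku. Nishioka \cite{Ni}.

\begin{thm}[G. Fernandes]
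\label{nish}
Let $f_{1}(z),\ldots,f_{n}(z)\in\K\{z\}$ satisfy System \eqref{syst}, and let $\alpha\in\Kb$, $0<|\alpha|<1$, be regular for this system. Then
$$\trdeg_{\Kb}\{f_{1}(\alpha),\ldots,f_{n}(\alpha)\}=\trdeg_{\Kb(z)}\{f_{1}(z),\ldots,f_{n}(z)\}.$$
\end{thm}

This equality does not tell which relations hold among the values. Recall that an extension $\cE$ of a field $\bm{k}$ is regular when it is separable and $\bm{k}$ is algebraically closed in $\cE$. Our purpose is to give a simple proof of the following lifting theorem, which is the main result of \cite{F19}.

\begin{thm}[G. Fernandes]
\label{main}
In the situation of Theorem \ref{nish}, suppose that the field $\cE=\Kb(z)(f_{1}(z),\ldots,f_{n}(z))$ is a regular extension of $\Kb(z)$. Let $P\in\Kb[X_{1},\ldots,X_{n}]$ be a homogeneous polynomial with
$$P(f_{1}(\alpha),\ldots,f_{n}(\alpha))=0.$$
Then some polynomial $Q\in\Kb[z][X_{1},\ldots,X_{n}]$, homogeneous in $X_{1},\ldots,X_{n}$, satisfies
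$$Q(z,f_{1}(z),\ldots,f_{n}(z))=0\quad\text{and}\quad Q(\alpha,X_{1},\ldots,X_{n})=P(X_{1},\ldots,X_{n}).$$
\end{thm}

For $E$-functions, the corresponding statements are the Siegel--Shidlovskii theorem \cite{Sh} and a theorem of F. Beukers \cite{Be}. For Mahler functions over number fields, the lifting theorem was obtained by P. Philippon \cite{Ph} and, in homogeneous form, by B. Adamczewski and C. Faverjon \cite{AF17}. These proofs start from Nishioka's theorem, as does the Galois-theoretic proof of L. Nagy and T. Szamuely \cite{NaSz}. Likewise, the proof in \cite{F19} starts from Theorem \ref{nish}, which rests on Philippon's criterion for algebraic independence. It uses a specialization theorem of W. Krull and a computation of heights of ideals to lift relations near the origin, and then carries the result to $\alpha$. Homogeneity is obtained last, through an induction on linear relations and Kronecker powers of the system.

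Over number fields, B. Adamczewski and C. Faverjon \cite{AF23} later found a direct proof. It introduces relation matrices whose entries are algebraic functions, builds an auxiliary function from them, and concludes by analytic estimates, a non-vanishing argument and Liouville's inequality. See also the recent work of Ku. Nishioka, T. Tanaka and Y. Tanuma \cite{NTT} on vanishing theorems in Mahler's method.

The present proof needs no criterion for algebraic independence, no zero estimate, no relation matrix and no dimension theory of rings. Let $\psi(N)$ be the rank of the monomials of degree $N$ in the functions, and $\phi(N)$ the rank of their values at $\alpha$. Theorem \ref{main} amounts to the equality $\phi=\psi$. By counting numbers with distinct absolute values, we show that $\psi(N)\leq c\,\phi(N)$, with $c$ independent of $N$. When $\cE$ is regular, a single relation that does not lift would then force $\psi$ to grow exponentially, which is absurd.

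Several of the ideas are borrowed. The inequality $\psi\leq c\,\phi$ is modelled on A. B. Shidlovskii's rank estimate for $E$-functions, and the use of monomials of large degree goes back to C. L. Siegel (see \cite{Sh}). Deducing a lifting theorem from the absence of zero divisors after specialization is the strategy of Yu. V. Nesterenko and A. B. Shidlovskii \cite{NeSh}, recently simplified for $E$-functions in \cite{AF26}. Replacing $\alpha$ by $\alpha^{d^{k}}$ to avoid finitely many bad points is an idea of P. Philippon \cite{Ph}. Lemma \ref{spec} below is a form of the Bertini--Noether theorem in bounded degree, and its proof is the classical one. What appears to be new is the counting argument of Section \ref{count}, which replaces the whole transcendence part of the earlier proofs.

Section \ref{sec_main} contains the complete proof of Theorem \ref{main}. In Section \ref{sec_nish}, we derive Theorem \ref{nish} from the same count. Section \ref{sec_ex} shows on an example what fails for a non-regular extension.

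\section{Proof of Theorem \ref{main}}
\label{sec_main}

We begin with some reminders and notation. Apart from elementary algebra, we use two textbook facts about a field $\bm{k}$.
\begin{enumerate}
\item[(F1)] Let $\cE$ be a regular extension of $\bm{k}$, and let $\overline{\bm{k}}$ be the algebraic closure of $\bm{k}$ in an algebraic closure of $\cE$. Elements of $\cE$ which are linearly independent over $\bm{k}$ remain so over $\overline{\bm{k}}$ \cite[VIII, \S 4]{La}.
\item[(F2)] Polynomials of $\bm{k}[x_{1},\ldots,x_{m}]$ with no common zero over an algebraic closure of $\bm{k}$ generate the unit ideal (weak Nullstellensatz, \cite[IX, Theorem 1.4]{La}).
\end{enumerate}

Replacing $\K$ by a finite extension does not affect the theorems. So we assume that $\K$ contains $\alpha$ and the coefficients of $P$. We set $\alpha_{k}=\alpha^{d^{k}}$ for $k\geq 0$. These numbers are regular and pairwise distinct.

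Taking $k$ large in the identity $\f(z)=A^{-1}(z)\cdots A^{-1}(z^{d^{k-1}})\f(z^{d^{k}})$, we see that each $f_{i}(z)$ is the quotient of a series converging at $\alpha$ by a polynomial not vanishing at $\alpha$. This is how $f_{i}(\alpha)$ is defined, and it shows that evaluation at $\alpha$ is a ring morphism on $\K[z,f_{1}(z),\ldots,f_{n}(z)]$. The same holds at every $\alpha_{k}$, and
\begin{equation}
\label{orbit}
\f(\alpha_{k+1})=A(\alpha_{k})\f(\alpha_{k}),\qquad A(\alpha_{k})\in\mathrm{GL}_{n}(\K).
\end{equation}

For $N\geq 1$, we introduce the following objects.
\begin{enumerate}
\item $\cL_{N}\subset\K\{z\}$ is the $\K[z]$-module generated by the monomials of degree $N$ in $f_{1}(z),\ldots,f_{n}(z)$. It is finitely generated and torsion-free, hence free. Its rank $\psi(N)$ is at most $(N+1)^{n}$.
\item $\cV_{N}\subset C$ is the $\K$-vector space generated by the monomials of degree $N$ in $f_{1}(\alpha),\ldots,f_{n}(\alpha)$. Its dimension is denoted by $\phi(N)$.
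\end{enumerate}
By \eqref{orbit}, the space $\cV_{N}$ is unchanged when $\alpha$ is replaced by $\alpha_{k}$. Hence, for every $k\geq 0$, evaluation at $\alpha_{k}$ induces a surjective $\K$-linear map
\begin{equation}
\label{pi}
\pi_{N,k}:\cL_{N}/(z-\alpha_{k})\cL_{N}\longrightarrow\cV_{N},\qquad\text{with}\quad\dim_{\K}\ker\pi_{N,k}=\psi(N)-\phi(N).
\end{equation}
In particular $\phi(N)\leq\psi(N)$, and we want to prove equality.

\subsection{A weak version of Theorem \ref{main}}
\label{count}

We first obtain the equality up to a constant factor. The regularity of $\cE$ is not needed here.

\begin{prop}
\label{rank}
There is a constant $c>1$ such that $\psi(N)\leq c\,\phi(N)$ for all $N\geq 1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{rank}]
As $0<|\alpha|<1$, the number $\alpha$ is transcendental over $\Fq$. So $\K$ has a finite basis $e_{1},\ldots,e_{\delta}$ over $\Fq(\alpha)$. Write $A(z)=B(z)/b(z)$, where $b(z)\in\K[z]$ is a least common denominator of the entries of $A(z)$. Then $b(\alpha_{k})\neq 0$ for all $k$. Let $\Lambda\subset\K$ be the finite set of coefficients of the entries of $B(z)$. After multiplying $B(z)$ and $b(z)$ by a non-zero element of $\Fq[\alpha]$, we may assume that the products $\lambda e_{s}$, $\lambda\in\Lambda$, have their coordinates in $\Fq[\alpha]$. Let $h\geq 1$ be an integer bounding both the degrees in $\alpha$ of these coordinates and the degrees in $z$ of the entries of $B(z)$. We show that $c=(2h+1)\delta$ is suitable. Let us fix $N\geq 1$.

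\medskip
\noindent\emph{Step 1: many numbers that are linearly independent over $\Fq$.}
Choose monomials $g_{1}(z),\ldots,g_{\psi(N)}(z)$ of degree $N$ in $f_{1}(z),\ldots,f_{n}(z)$ which are linearly independent over $\K(z)$. The series $z^{i}g_{j}(z)$, $0\leq i<N$, span a $\K$-vector space of dimension $N\psi(N)$. By Gaussian elimination, this space has a basis
$$E_{l}(z)=\sum_{i=0}^{N-1}\sum_{j=1}^{\psi(N)}\mu_{l,i,j}\,z^{i}g_{j}(z)=z^{\nu_{l}}+\text{terms of higher order},\qquad 1\leq l\leq N\psi(N),$$
where $\mu_{l,i,j}\in\K$ and the integers $\nu_{l}$ are pairwise distinct. The quotient $E_{l}(\alpha_{k})/\alpha_{k}^{\nu_{l}}$ tends to $1$ as $k\to\infty$. Since $|\cdot|$ is ultrametric, it has absolute value exactly $1$ for large $k$. For such $k$, the $N\psi(N)d^{k}$ numbers
\begin{equation}
\label{numbers}
\alpha^{r}E_{l}(\alpha_{k}),\qquad 0\leq r<d^{k},\quad 1\leq l\leq N\psi(N),
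\end{equation}
have the pairwise distinct absolute values $|\alpha|^{r+\nu_{l}d^{k}}$. In a non-trivial linear combination of them over $\Fq$, one term is therefore strictly larger than all the others. Hence they are linearly independent over $\Fq$.

\medskip
\noindent\emph{Step 2: up to a common factor, these numbers lie in a small space.}
Let $v_{1},\ldots,v_{\phi(N)}$ be a basis of $\cV_{N}$ over $\K$, so that the $e_{s}v_{t}$ form a basis of $\cV_{N}$ over $\Fq(\alpha)$. For an integer $D\geq 1$, set
$$W(D)=\mathrm{vect}_{\Fq}\{\alpha^{i}e_{s}v_{t}\ :\ 0\leq i<D,\ 1\leq s\leq\delta,\ 1\leq t\leq\phi(N)\}.$$
This space has dimension $\delta\phi(N)D$. Consider the finitely many numbers $\mu_{l,i,j}\,w\in\cV_{N}$, where $w$ is a monomial of degree $N$ in $f_{1}(\alpha),\ldots,f_{n}(\alpha)$. After dividing the $v_{t}$ by a common denominator of the coordinates of these numbers, we may assume that they all lie in some $W(D_{0})$. None of these choices depends on $k$.

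We have $\alpha W(D)\subseteq W(D+1)$, and $\lambda W(D)\subseteq W(D+h)$ for $\lambda\in\Lambda$. An entry of $B(\alpha_{m})$ is a sum of terms $\lambda\alpha^{id^{m}}$ with $0\leq i\leq h$, so multiplication by it sends $W(D)$ into $W(D+2hd^{m})$. Since $1+d+\cdots+d^{k-1}\leq d^{k}$, multiplication by an entry of the matrix
$$B_{k}=B(\alpha_{k-1})\cdots B(\alpha_{0})$$
sends $W(D)$ into $W(D+2hd^{k})$.

Now put $u_{k}=b(\alpha_{0})\cdots b(\alpha_{k-1})\neq 0$. By \eqref{orbit}, we have $u_{k}\f(\alpha_{k})=B_{k}\f(\alpha)$. Thus $u_{k}^{N}g_{j}(\alpha_{k})$ is a sum of terms, each of which is the product of $N$ entries of $B_{k}$ and of a monomial $w$ as above. It follows that $\mu_{l,i,j}\,u_{k}^{N}g_{j}(\alpha_{k})\in W(D_{0}+2hNd^{k})$. As $r+id^{k}<Nd^{k}$ for $r<d^{k}$ and $i<N$, the numbers \eqref{numbers} satisfy
$$u_{k}^{N}\alpha^{r}E_{l}(\alpha_{k})=\sum_{i,j}\alpha^{r+id^{k}}\mu_{l,i,j}\,u_{k}^{N}g_{j}(\alpha_{k})\in W\big(D_{0}+(2h+1)Nd^{k}\big).$$

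\medskip
Together, the two steps give, for all large $k$,
$$N\psi(N)d^{k}\leq\delta\phi(N)\big(D_{0}+(2h+1)Nd^{k}\big).$$
Dividing by $Nd^{k}$ and letting $k$ tend to infinity, we find $\psi(N)\leq(2h+1)\delta\,\phi(N)$.
\end{proof}

\subsection{Specialization of products}

The regularity of $\cE$ enters only through the next lemma.

\begin{lem}
\label{spec}
Suppose that $\cE$ is regular over $\Kb(z)$, and let $M,N\geq 1$. For all but finitely many $\beta\in\K$, the following holds: if $F\in\cL_{M}\setminus(z-\beta)\cL_{M}$ and $G\in\cL_{N}\setminus(z-\beta)\cL_{N}$, then $FG\notin(z-\beta)\cL_{M+N}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{spec}]
Let $(F_{i})$, $(G_{j})$, $(H_{l})$ be bases of $\cL_{M}$, $\cL_{N}$, $\cL_{M+N}$ over $\K[z]$, and write $F_{i}G_{j}=\sum_{l}\gamma_{i,j,l}(z)H_{l}$ with $\gamma_{i,j,l}(z)\in\K[z]$. The series $F_{i}\in\K[[z]]$ are linearly independent over $\Kb(z)$, as one sees by clearing denominators in a relation and expanding its coefficients in a basis of $\Kb$ over $\K$. By (F1), they are linearly independent over the algebraic closure $\Omega$ of $\K(z)$ in an algebraic closure $\overline{\cE}$ of $\cE$. The same is true of the $G_{j}$. Consider the following equations in the unknowns $x_{i},x'_{i},y_{j},y'_{j}$:
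\begin{equation}
\label{bil}
\sum_{i,j}\gamma_{i,j,l}(z)x_{i}y_{j}=0\ \text{ for all } l,\qquad\sum_{i}x_{i}x'_{i}-1=0,\qquad\sum_{j}y_{j}y'_{j}-1=0.
\end{equation}
They have no solution in $\Omega$, because $\sum_{i}x_{i}F_{i}$ and $\sum_{j}y_{j}G_{j}$ would be non-zero elements of the field $\overline{\cE}$ with product zero. We apply (F2) over $\K(z)$ and clear denominators. This expresses some non-zero $\Delta(z)\in\K[z]$ as a combination of the left-hand sides of \eqref{bil}, with coefficients polynomial in $z$ and in the unknowns.

Now suppose that $F$ and $G$ contradict the statement at $\beta$. Their coordinates, evaluated at $\beta$, form non-zero vectors $(x_{i})$ and $(y_{j})$ such that $\sum_{i,j}\gamma_{i,j,l}(\beta)x_{i}y_{j}=0$ for all $l$. For suitable $x'_{i},y'_{j}\in\K$, we get a solution of \eqref{bil} with $z=\beta$. Hence $\Delta(\beta)=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

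\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $\phi(M)<\psi(M)$ for some $M\geq 1$. Given $N\geq 1$, choose $k$ such that the conclusion of Lemma \ref{spec} holds for $\beta=\alpha_{k}$. By \eqref{pi}, there exists $F\in\cL_{M}\setminus(z-\alpha_{k})\cL_{M}$ with $F(\alpha_{k})=0$. By Lemma \ref{spec}, multiplication by $F$ embeds $\cL_{N}/(z-\alpha_{k})\cL_{N}$ into $\ker\pi_{M+N,k}$. Comparing dimensions and using Proposition \ref{rank}, we obtain
$$\psi(N)\leq\psi(M+N)-\phi(M+N)\leq\left(1-\frac{1}{c}\right)\psi(M+N)$$
for every $N\geq 1$. Taking $N=M,2M,\ldots,(m-1)M$ yields
$$1\leq\psi(M)\leq\left(1-\frac{1}{c}\right)^{m-1}\psi(mM)\leq\left(1-\frac{1}{c}\right)^{m-1}(mM+1)^{n},$$
which is false for large $m$. Therefore $\phi=\psi$, and all the maps \eqref{pi} are injective.

Finally, let $P$ be as in the theorem. If $P$ is constant, then $P=0$ and we take $Q=0$. Otherwise, let $N\geq 1$ be its degree. The element $P(\f(z))$ of $\cL_{N}$ vanishes at $\alpha$, so it belongs to $(z-\alpha)\cL_{N}$ by the injectivity of $\pi_{N,0}$. In other words, $P(\f(z))=(z-\alpha)S(z,\f(z))$ for some $S\in\K[z][X_{1},\ldots,X_{n}]$, homogeneous of degree $N$ in $X_{1},\ldots,X_{n}$. The polynomial
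$$Q=P-(z-\alpha)S$$
has all the required properties.
\end{proof}

\section{Proof of Theorem \ref{nish}}
\label{sec_nish}

Theorem \ref{nish} was not used above. To recover it, we recall a classical theorem of D. Hilbert (see \cite[VII, \S 12]{ZS}). If $\xi_{1},\ldots,\xi_{n}$ lie in an extension of a field $\bm{k}$, then the dimension of the $\bm{k}$-vector space spanned by their monomials of degree at most $N$ is, for large $N$, a polynomial in $N$ of degree $\trdeg_{\bm{k}}\{\xi_{1},\ldots,\xi_{n}\}$.

\begin{proof}[Proof of Theorem \ref{nish}]
Adjoin the function $1$ to $f_{1}(z),\ldots,f_{n}(z)$. The new vector satisfies the system with matrix $\mathrm{diag}(1,A(z))$, for which $\alpha$ is regular. For this system and for large $N$, the quantities $\phi(N)$ and $\psi(N)$ are polynomials in $N$, of respective degrees $\trdeg_{\K}\{f_{1}(\alpha),\ldots,f_{n}(\alpha)\}$ and $\trdeg_{\K(z)}\{f_{1}(z),\ldots,f_{n}(z)\}$. By \eqref{pi} and Proposition \ref{rank}, we have $\phi\leq\psi\leq c\,\phi$, so these degrees are equal. They do not change when $\K$ is replaced by $\Kb$.
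\end{proof}

\section{An example}
\label{sec_ex}

It is shown in \cite{F19} that regularity cannot be dropped from Theorem \ref{main}. Let us follow our argument on the first example given there, namely
$$d=p,\qquad f_{1}(z)=1,\qquad f_{2}(z)=\sum_{j\geq 0}z^{p^{j}},\qquad f_{2}(z^{p})=f_{2}(z)^{p}=f_{2}(z)-z.$$
The polynomial $X^{p}-X+z$ is irreducible over $\Kb(z)$, so $\psi(N)=\min(N+1,p)$. Take $\K=K$ and $\alpha=T^{-1}-T^{-p}$. The series $f_{2}(\alpha)$ telescopes to $T^{-1}$, so $\phi(N)=1$ for all $N$. Thus the best constant in Proposition \ref{rank} is here $p$, which is exactly the degree $\delta$ of $K$ over $\Fq(\alpha)$. On the other hand,
$$\big(f_{2}(z)-T^{-p^{k}}\big)\cdot\Big(\big(f_{2}(z)-T^{-p^{k}}\big)^{p-1}-1\Big)=\alpha_{k}-z.$$
Hence, for $M=1$ and $N=p-1$, the conclusion of Lemma \ref{spec} fails at every point $\alpha_{k}$.

\begin{thebibliography}{99}

\bibitem{AF17} B. Adamczewski and C. Faverjon, \emph{M\'ethode de Mahler : relations lin\'eaires, transcendance et applications aux nombres automatiques}, Proc. London Math. Soc. \textbf{115} (2017), 55--90.

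\bibitem{AF23} B. Adamczewski and C. Faverjon, \emph{A new proof of Nishioka's theorem in Mahler's method}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023); arXiv:2210.14528.

\bibitem{AF26} B. Adamczewski and C. Faverjon, \emph{The Siegel--Shidlovskii method revisited}, preprint (2026), arXiv:2611.02907.

\bibitem{Be} F. Beukers, \emph{A refined version of the Siegel--Shidlovskii theorem}, Ann. of Math. \textbf{163} (2006), 369--379.

\bibitem{F18} G. Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle : un analogue du th\'eor\`eme de Ku. Nishioka}, Ann. Inst. Fourier \textbf{68} (2018); arXiv:1707.08033.

\bibitem{F19} G. Fernandes, \emph{Regular extensions and algebraic relations between values of Mahler functions in positive characteristic}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7111--7140.

\bibitem{La} S. Lang, \emph{Algebra}, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

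\bibitem{NaSz} L. Nagy and T. Szamuely, \emph{A general theory of Andr\'e's solution algebras}, Ann. Inst. Fourier \textbf{70} (2020); arXiv:2001.09337.

\bibitem{NeSh} Yu. V. Nesterenko and A. B. Shidlovskii, \emph{On the linear independence of values of $E$-functions}, Sb. Math. \textbf{187} (1996), 1197--1211.

\bibitem{Ni} Ku. Nishioka, \emph{New approach in Mahler's method}, J. reine angew. Math. \textbf{407} (1990), 202--219.

\bibitem{NTT} Ku. Nishioka, T. Tanaka and Y. Tanuma, \emph{Mahler method and vanishing theorem}, preprint (2026), arXiv:2610.23435.

\bibitem{Ph} P. Philippon, \emph{Groupes de Galois et nombres automatiques}, J. London Math. Soc. \textbf{92} (2015), 596--614.

\bibitem{Sh} A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter Studies in Mathematics 12, de Gruyter, 1989.

\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra}, Vol. II, Van Nostrand, 1960.

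\end{thebibliography}

\end{document}
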